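# On the Limits of Jet Power Universality: Exact Black Hole Magnetospheres at Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

Relativistic jets are thought to draw their power from black hole (BH) spin through the Blandford-Znajek (BZ) mechanism. Simulations and slow-rotation expansions in non-Kerr spacetimes suggest that this power is fixed by the horizon magnetic flux and angular frequency $\Omega_{\rm H}$, at least at leading order in spin. We test this claim without expanding in spin, by constructing exact, regular, energy-extracting force-free split monopoles around asymptotically flat BHs with any $\Omega_{\rm H}$. The BH can share its mass, angular momentum, horizon geometry, surface gravity and $\Omega_{\rm H}$ with any rotating subextremal Kerr BH, and approach the Kerr metric as $r^{-3}$. With all of these fixed and the flux uniform at infinity, the attainable powers are precisely those between zero and four times the BZ value. The full range survives as the spin tends to zero, so even the leading BZ coefficient is not universal. The universality reported so far arises because the metrics studied become spherical when they stop rotating. For any nearly spherical BH we reduce the first correction to the power to a quadrature, and we evaluate it in closed form for the frame-dragging parameter of the Johannsen metric.

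## 1. Introduction

Jets carry energy from the vicinity of a supermassive BH out to galactic distances, where it helps to control the cooling of gas (Fabian 2012). Their likely source is the rotation of the BH, tapped by magnetic field lines that thread the horizon (Blandford & Znajek 1977). For a split monopole with flux $\Phi$ through each hemisphere of a slowly spinning Kerr BH, the power is

$$P_{\rm BZ}=\frac{\Phi^2\Omega_{\rm H}^2}{6\pi},\tag{1}$$

in Heaviside-Lorentz units with $G=c=1$. We write the actual power as $P=p\,P_{\rm BZ}$. In Kerr, $p=1+1.38\,(M\Omega_{\rm H})^2+\dots$ (Tanabe & Nagataki 2008; Tchekhovskoy et al. 2010), and the series is known through relative order $\Omega_{\rm H}^6$ (Armas et al. 2020; Camilloni et al. 2022).

Equation (1) appears to hold well beyond Kerr. Chatterjee et al. (2023, hereafter C23) simulated 69 accretion flows in the Kerr and Johannsen (2013) metrics. They found agreement with $P=k\Phi^2\Omega_{\rm H}^2$ for $0.044\le k\le0.054$, and concluded that the BZ relation applies to arbitrary spacetimes. Analytic studies support this at leading order (Pei et al. 2016; Konoplya et al. 2021; Dong et al. 2022). Most recently, Camilloni & Rezzolla (2026) computed the power through $\Omega_{\rm H}^6$ in a parametrized family, and found that the metric enters only at subleading order.

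This evidence is numerical or perturbative, because the known exact solutions do not cover the problem. Those in Kerr have null fields (Menon & Dermer 2007; Brennan et al. 2013). Others describe near-horizon limits (Lupsasca et al. 2014) or anti-de Sitter spacetimes (Jacobson & Rodriguez 2019). The self-gravitating solution of Wang (2026) is exact in the flux but of first order in rotation, and again gives equation (1).

Here we give what are, to our knowledge, the first exact, magnetically dominated BZ solutions for asymptotically flat BHs at finite spin. We use them to determine which parts of the BZ relation are universal.

## 2. Methods

We consider stationary, axisymmetric, reflection-symmetric metrics

$$ds^2=-\alpha^2dt^2+\varpi^2(d\varphi-\omega\,dt)^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2,\tag{2}$$

with a nondegenerate Killing horizon on which $\omega=\Omega_{\rm H}>0$. A force-free field is specified by its flux function $\psi$, field-line frequency $\Omega(\psi)$ and current $I(\psi)$ (see Gralla & Jacobson 2014). The stream equation for $\psi$ is the Euler-Lagrange equation of

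$$\mathcal L=\sqrt{g_{rr}g_{\theta\theta}}\left[\left(\frac{\alpha}{\varpi}-\frac{\varpi(\Omega-\omega)^2}{\alpha}\right)|\nabla\psi|^2-\frac{I^2}{\alpha\varpi}\right].\tag{3}$$

We set $\psi=0$ on the northern axis and $\psi=1$ on the equator, so that $\Phi=2\pi$ and $P=4\pi\int_0^1\Omega I\,d\psi$. The equations and the power are invariant under conformal rescalings of the metric.

We call a field a *regular split monopole* if it meets three conditions:

1. Apart from its sign reversal at an equatorial current sheet, it is smooth, including on the axis, the light surfaces and the future horizon.
2. It is magnetically dominated, $F_{\mu\nu}F^{\mu\nu}>0$.
3. Every field line runs from the horizon to infinity, with $\partial_\theta\psi/\sin\theta$ finite and positive at both ends, and the field is outgoing at infinity.

Let $h_{\rm H}(\psi)$ and $h_\infty(\psi)$ be the values of $\varpi|\nabla\psi|$ at the two ends of a field line. Horizon regularity (Znajek 1977) and the outgoing condition (Nathanail & Contopoulos 2014) require $I=(\Omega_{\rm H}-\Omega)h_{\rm H}=\Omega h_\infty$. This gives the impedance-matching relations (Macdonald & Thorne 1982; Penna 2015)

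$$\frac{\Omega}{\Omega_{\rm H}}=\frac{h_{\rm H}}{h_{\rm H}+h_\infty},\qquad p=6\int_0^1\frac{h_{\rm H}^2\,h_\infty}{(h_{\rm H}+h_\infty)^2}\,d\psi .\tag{4}$$

Near the axis $\psi\propto\varpi^2$, so both $h_{\rm H}$ and $h_\infty$ approach $2\psi$. Every regular split monopole therefore obeys

$$0<\Omega<\Omega_{\rm H},\qquad \Omega|_{\rm axis}=\Omega_{\rm H}/2.\tag{5}$$

We say that the flux is *uniform at infinity* if $\psi\to1-\cos\theta$, so that $h_\infty=\psi(2-\psi)$. This is the case for the Michel (1973) wind, whatever its rotation profile.

Equation (4) does not determine the power, since $h_{\rm H}$ and $h_\infty$ depend on the solution of the stream equation. We find such solutions by leaving one metric function unknown. Working backwards from a desired solution is a familiar device in relativity (e.g., Morris & Thorne 1988). Taking $u=1-\psi$ as a coordinate, we set

$$\hat g=V(-dt^2+dx^2)+\frac{du^2}{q}+q\,(d\varphi-\omega\,dt)^2,\qquad F=-du\wedge\Big(d\varphi-\Omega\,dt+\frac Iq\,dx\Big),\tag{6}$$

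where $V$ and $q$ depend on $(x,u)$, $\omega$ on $x$, and $\Omega$ and $I$ on $u$. The split field follows by reversing $F$ for $u<0$. Appendix A shows that $F$ is force-free if and only if

$$\partial_uV=\frac{\partial_u\mathcal G}{2q},\qquad \mathcal G\equiv q^2(\Omega-\omega)^2-I^2,\tag{7}$$

and that it is magnetically dominated if and only if $V>\mathcal G/q$. Equation (7) is solved by a quadrature and has no singularity at the light surfaces. What remains is to make the resulting metric a regular BH with prescribed properties.

## 3. Results

The simplest solution is elementary. Let $f_0=1-2M/r$ and $\omega=\Omega_{\rm H}(2M/r)^n$ with $n\ge4$, and take

$$ds^2=\left[1+\frac{r^2\omega(\Omega_{\rm H}-\omega)\cos^2\theta}{f_0}\right]\left(-f_0dt^2+\frac{dr^2}{f_0}\right)+r^2d\theta^2+r^2\sin^2\theta\,(d\varphi-\omega\,dt)^2,$$

$$F=\sin\theta\,d\theta\wedge\left[d\varphi-\frac{\Omega_{\rm H}}{2}\Big(dt-\frac{dr}{f_0}\Big)\right].\tag{8}$$

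Once split, this is a regular split monopole with $P=P_{\rm BZ}$ exactly, however large $\Omega_{\rm H}$ is (Appendix A). The quadratic law that C23 observed beyond the extremal Kerr frequency can thus hold with no high-spin correction at all.

This example has zero total angular momentum. To compare with Kerr we require instead

$$ds^2=-f_0dt^2+\frac{dr^2}{f_0}+r^2d\theta^2+r^2\sin^2\theta\Big(d\varphi-\frac{2J}{r^3}dt\Big)^2+O(r^{-3}),\tag{9}$$

where the remainder bounds the Cartesian components and each of their derivatives. Kerr and all the metrics simulated by C23 take this form once their spheroidal coordinates are replaced by spherical ones. Our main result, proved in Appendix B, is the following.

**Theorem.** *Fix a mass $M>0$, an angular momentum $J$, a frequency $\Omega_{\rm H}>0$, a surface gravity $\kappa>0$, and a smooth axisymmetric, reflection-symmetric horizon metric $\gamma$ on the sphere.*

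*(a) Let $\Omega(u)$ be any smooth even function on $[-1,1]$ obeying (5). There is a smooth BH with these data, satisfying (9), that carries a regular split monopole with rotation profile $\Omega$ and uniform flux at infinity.*

*(b) Among BHs with these data, the powers of regular split monopoles with uniform flux at infinity fill exactly the interval*

$$0<P<4P_{\rm BZ}.\tag{10}$$

*(c) Fix $p\in(0,4)$ and $r_1>2M$, and take the data from Kerr BHs with spin $a=J/M\to0$. The BHs in (a) can be chosen so that $P=pP_{\rm BZ}$ for every $a$, while the metric differs from Kerr by $O(a^2)$ uniformly on $r\ge r_1$. They converge to a regular static BH that is exactly Schwarzschild on $r\ge r_1$.*

*(d) If the flux at infinity may be nonuniform and the remainder in (9) may be $O(r^{-2})$, every positive power occurs.*

Part (a) shows that (5) is the only metric-independent constraint on a smooth rotation profile. In the notation of C23, part (b) says that $k=p/6\pi$ ranges over $0<k<2/3\pi\simeq0.21$. Both the horizon and outgoing conditions are imposed, so the spread does not come from an adjustable load. By part (c), it is already present in the coefficient of $\Omega_{\rm H}^2$.

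To see why earlier studies found no such spread, we turn to slow rotation in a given metric. The rest of this section is perturbative. As is standard, we assume that the solution has an expansion in spin whose leading far-zone term is the Michel wind (cf. Armas et al. 2020).

At leading order the near-zone field is the vacuum split monopole of the static metric. It is unique, because integration by parts shows that the difference of two solutions has zero magnetic energy. This field fixes $h_{\rm H}$, and equation (4) with $h_\infty=\psi(2-\psi)$ then gives the leading coefficient. If the static metric is conformal to a spherically symmetric one, then $\psi=1-\cos\theta$, so $h_{\rm H}=h_\infty$ and $p\to1$. The families of C23 and of Camilloni & Rezzolla (2026) both have spherical static limits, which forces their leading coefficient to be that of Kerr.

The first correction can be found for all nearly spherical BHs at once. With $s=\sin\theta$ and $c=\cos\theta$, write the metric, up to a conformal factor, as

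$$N(x)\left(-e^{2\nu}dt^2+e^{2\lambda}dx^2\right)+e^{2\mu}d\theta^2+s^2(d\varphi-\omega\,dt)^2 .\tag{11}$$

Here $x$ is a tortoise coordinate, so $N$ decays exponentially at the horizon, $x\to-\infty$, and $N\sim x^{-2}$ at infinity. The functions $\omega=O(\varepsilon)$ and $\nu,\lambda,\mu=O(\varepsilon^2)$ may depend on both $x$ and $\theta$. Define

$$S=\nu+\lambda-\mu+\frac{s^2\omega(\Omega_{\rm H}-\omega)}{N},\tag{12}$$

which we assume is bounded. Let $U(x)$ solve $U''=6NU$ with $U(+\infty)=0$ and $U'(-\infty)=-1$. Then $6NU\,dx$ is a probability measure, and we denote its averages by $\langle\cdot\rangle$. Appendix C gives

$$p=1-\frac32\int_0^1\mu_{\rm H}\,s^2\,dc+2\left\langle\int_0^1S\,P_2(c)\,dc\right\rangle+o(\varepsilon^2),\tag{13}$$

where $\mu_{\rm H}$ is the horizon value of $\mu$ and $P_2$ is the Legendre polynomial. At this order the jet responds only to the horizon shape and to one radial average of the quadrupole of $S$.

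The Johannsen metric has radial deviation functions $A_1=1+\alpha_{13}M^3/r^3$ and $A_2=1+\alpha_{22}M^2/r^2$. Its parameter $\epsilon_3$ enters only through a conformal factor, and so has no effect on the force-free power at any spin. With $\Delta=r^2-2Mr+a^2$, equation (13) becomes (Appendix D)

$$p=1+\frac45a\Omega_{\rm H}-\frac4{15}\left\langle\frac{(w-aN)(\Omega_{\rm H}-w)}{N}\right\rangle+o(a^2),\tag{14}$$

$$w=\frac{aA_2}{(r^2+a^2)A_1},\qquad N=\frac{\Delta}{(r^2+a^2)^2A_1^2}.$$

When only $\alpha_{22}=4\beta$ is nonzero and $\beta\neq-1$, we find $p=1+p_2(M\Omega_{\rm H})^2+\dots$ with

$$p_2=\frac{16}{15(1+\beta)^2}\left[\frac{67}{6}-\pi^2-\Big(5\pi^2-\frac{1429}{30}\Big)\beta-\Big(4\pi^2-\frac{4387}{120}\Big)\beta^2\right].\tag{15}$$

This is exact in $\alpha_{22}$. At $\beta=0$ it reduces to the known Kerr value $8(67-6\pi^2)/45$, and it changes sign at $\alpha_{22}\simeq1.74$ (Table 1). Strong additional frame-dragging therefore raises $\Omega_{\rm H}$ but lowers the power at fixed $\Omega_{\rm H}$.

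**Table 1.** Equation (15) at the values of $\alpha_{22}$ simulated by C23.

| $\alpha_{22}$ | $-2$ | $0$ | $2$ | $5$ | $8$ |
|---|---|---|---|---|---|
| $p_2$ | $6.08$ | $1.38$ | $-0.14$ | $-1.14$ | $-1.64$ |

When only $\alpha_{13}$ is nonzero, the correction in (14) lies between $a\Omega_{\rm H}/5$ and $4a\Omega_{\rm H}/5$ throughout the simulated range $-2\le\alpha_{13}\le6$.

Equation (13) also applies within general relativity. An axisymmetric tidal potential $\tfrac12\mathcal E r^2P_2$, produced by matter at a distance $D\gg M$, shifts the zero-spin value of $p$ by

$$\delta p=\tfrac85\,\mathcal EM^2\,[1+O(M/D)]\tag{16}$$

at first order in $\mathcal E$. The shift is tiny for realistic environments, but it shows that the leading coefficient changes even around ordinary matter.

## 4. Discussion and Conclusion

We have constructed exact BZ magnetospheres for every horizon frequency and found the full range of their power. The relation of C23 does not extend to arbitrary spacetimes. The leading-order universality of Camilloni & Rezzolla (2026) holds for every metric with a conformally spherical static limit, but fails in general. Our results are consistent with the calculations in both papers. For example, when $0\le\alpha_{22}\le8$ and $M\Omega_{\rm H}\le0.2$, the correction (15) is below 7%, while the band of $k$ adopted by C23 is about 20% wide.

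What is universal is the spine of the jet. By equation (5), the field lines that enclose a small flux $\Phi_{\rm s}$ about each pole carry a total power $\Omega_{\rm H}^2\Phi_{\rm s}^2/4\pi$ as $\Phi_{\rm s}\to0$, for every metric and spin. Their rotation measures $\Omega_{\rm H}$ directly. The total power depends also on how the near-horizon geometry distributes the flux. If that geometry is unknown and the flux is uniform at infinity, a measurement of $P$ and $\Phi$ gives only the sharp bound

$$\Omega_{\rm H}>\sqrt{3\pi P/2}\,\big/\,\Phi ,$$

which is half the usual estimate.

These conclusions have limits. Our metrics, like Johannsen's, are not derived from gravitational field equations, and we impose no energy conditions. Such conditions could narrow the interval (10). The solutions are test fields with an idealized current sheet, and do not model turbulent accretion. We have not proved that they are stable, or unique at finite spin, and the exact problem in Kerr itself remains open. Equation (8) provides an analytic test for codes that evolve plasma on general backgrounds, and such codes could in turn examine its stability.

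## Appendix A. Force-free fields in flux coordinates

Write the field (6) as $F=-du\wedge\eta$. Every term of $d\eta$ contains $du$, so $dF=0$. The metric has $\sqrt{-\hat g}=V$ and inverse

$$\hat g^{-1}=\frac{-(\partial_t+\omega\partial_\varphi)^2+\partial_x^2}{V}+q\,\partial_u^2+\frac{\partial_\varphi^2}{q}.$$

The nonzero contravariant components of $F$ are given by $VF^{u\nu}=-K^\nu$, where

$$K=q(\Omega-\omega)(\partial_t+\omega\partial_\varphi)+I\,\partial_x+V\partial_\varphi .$$

The current density $\partial_\mu(VF^{\mu\nu})$ has $u$-component $\partial_xI=0$, and its other components are $-\partial_uK$. The Lorentz force vanishes exactly when both $du$ and $\eta$ annihilate the current, so the only condition is $\eta(\partial_uK)=0$. Since $\partial_u\omega=0$, this reads

$$\partial_uV-(\Omega-\omega)\,\partial_u\big[q(\Omega-\omega)\big]+\frac{I\,\partial_uI}{q}=0,$$

which is equation (7). The same components give

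$$\tfrac12F_{\mu\nu}F^{\mu\nu}=q\,|\eta|^2=1-\frac{\mathcal G}{qV},\qquad -V\,T^x{}_t=\Omega I,\qquad\varpi|\nabla\psi|=q.$$

Solution (8) has metric $r^2\hat g$, with $u=\cos\theta$, $dx=dr/f_0$, $q=1-u^2$, $\Omega=\Omega_{\rm H}/2$ and $I=\Omega q$. Hence

$$V=\frac{f_0}{r^2}+u^2\omega(\Omega_{\rm H}-\omega),\qquad\mathcal G=-q^2\omega(\Omega_{\rm H}-\omega)\le0 .$$

Both sides of (7) equal $2u\,\omega(\Omega_{\rm H}-\omega)$, and the field is magnetically dominated. In the ingoing coordinates

$$v=t+x,\qquad\tilde\varphi=\varphi+\Omega_{\rm H}x,\tag{A1}$$

we have $\eta=d\tilde\varphi-\Omega\,dv$ and

$$-f_0dt^2+\frac{dr^2}{f_0}=-f_0dv^2+2\,dv\,dr,\qquad d\varphi-\omega\,dt=d\tilde\varphi-\omega\,dv-\frac{\Omega_{\rm H}-\omega}{f_0}dr .$$

The ratio $(\Omega_{\rm H}-\omega)/f_0$ is a positive polynomial in $2M/r$, so the metric and field are smooth at $r=2M$. Finally $h_{\rm H}=h_\infty=1-u^2$, and (4) gives $p=1$.

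## Appendix B. Black holes with prescribed jet power

**Choice of functions.** Put $h=1-u^2$ and $I=\Omega h$, and fix $r_1>2M$. We use two smooth cutoffs with values in $[0,1]$. The first, $\chi(r)$, equals 1 near $r=2M$ and 0 for $r\ge r_1$. The second, $\sigma(y)$, equals 0 for $y\le1$ and 1 for $y\ge4$. Define

$$f=f_0\,[1+(4M\kappa-1)\chi],\qquad dx=\frac{dr}{f},\qquad N=\frac f{r^2},\qquad\omega=\chi\,\Omega_{\rm H}+(1-\chi)\frac{2J}{r^3}.$$

Choose $L\ge r_1$ such that $|\omega|\le\frac12\min\Omega$ for $r\ge L$. With $y=r^2h/L^2$, set $q=hQ$, where

$$Q=1-\chi+\chi\,\frac{\Omega}{\Omega_{\rm H}-\Omega}+\sigma(y)\,\frac{\omega}{\Omega-\omega}.\tag{B1}$$

The last term is present only for $r>L$. Its purpose is to cancel $\mathcal G$ outside a cylinder of radius $2L$ about the axis. By (5), $Q$ is smooth, positive and even in $u$, with $Q=1$ at $u=\pm1$.

We now have $\mathcal G=h^2[Q^2(\Omega-\omega)^2-\Omega^2]$, so $\partial_u\mathcal G/2q$ is smooth on $-1\le u\le1$ and odd in $u$. Equation (7) is solved by the smooth even function

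$$V=N\,[1+C(r)]+V_1,\qquad V_1=-\int_u^1\frac{\partial_u\mathcal G}{2q}\,du,\tag{B2}$$

for any smooth $C(r)$.

**Signature and magnetic dominance.** Where $\chi=1$ we have $\mathcal G=V_1=0$. For $r\ge r_1$, equation (B1) gives $Q(\Omega-\omega)=\Omega-(1-\sigma)\omega$, and therefore

$$\mathcal G=h^2(1-\sigma)\,\omega\,\big[(1-\sigma)\omega-2\Omega\big].$$

This vanishes unless $1-|u|\le h\le4L^2/r^2$. Since $h\,\partial_u\sigma=-2u\,y\,\sigma'(y)$ is bounded,

$$|V_1|+\frac{|\mathcal G|}{q}\le B\,\big(\Omega_{\rm H}|\omega|+\omega^2\big)\min\Big(1,\frac{L^2}{r^2}\Big),\qquad r\ge r_1,\tag{B3}$$

where $B$ depends only on $\sigma$ and the profile $\Omega/\Omega_{\rm H}$. The right side is $O(r^{-5})$, whereas $N\sim r^{-2}$. The inequality $V>\max(0,\mathcal G/q)$ thus holds with $C=0$ outside a compact subinterval of $(2M,\infty)$. A sufficiently large $C\ge0$, compactly supported in $(2M,\infty)$, makes it hold everywhere. The metric is then Lorentzian and the field is magnetically dominated.

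**Axis and light surfaces.** Set $u=\cos\theta$. The angular part of $\hat g$ is

$$Q\,(d\theta^2+\sin^2\theta\,d\varphi^2)+\frac{Q^{-1}-Q}{h}\,du^2 .$$

It is smooth on the sphere because $Q=1$ at the poles. The forms $h\,d\varphi$ and $du\wedge d\varphi$ and the function $I/q=\Omega/Q$ are also smooth. The metric and the unsplit field are therefore smooth throughout $r>2M$, which includes the light surfaces $V=q(\Omega-\omega)^2$.

**Horizon.** Near $r=2M$ we have $V=N$, $\omega=\Omega_{\rm H}$ and $I/q=\Omega_{\rm H}-\Omega$. In the coordinates (A1),

$$\hat g=\frac{-f\,dv^2+2\,dv\,dr}{r^2}+\frac{du^2}{q}+q\,(d\tilde\varphi-\Omega_{\rm H}dv)^2,\qquad F=-du\wedge(d\tilde\varphi-\Omega\,dv).$$

Both extend smoothly across $r=2M$, which is a Killing horizon with frequency $\Omega_{\rm H}$ and surface gravity $f'(2M)/2=\kappa$. It is the event horizon, since $dr$ is timelike just inside it, while the null curves tangent to $\partial_t+\omega\partial_\varphi+\partial_x$ escape from every exterior point.

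Any smooth axisymmetric metric on the sphere can be written as $\varpi^2(d\zeta^2+d\varphi^2)$ with $\zeta\in\mathbb R$. Placing the equator at $\zeta=0$ identifies $\gamma$ with $e^{2\Theta(u)}$ times the horizon metric of $r^2\hat g$, for a smooth even $\Theta$. We take the physical metric to be

$$g=e^{2\chi\Theta}\,r^2\hat g .$$

It has horizon metric $\gamma$, and the rescaling changes neither $\kappa$, $\Omega_{\rm H}$ nor the force-free equations.

**Infinity.** For large $r$, change the integration variable in (B2) from $u$ to $y$. In each hemisphere, $V_1$ is then $r^{-5}$ times a smooth function of $(y,1/r)$ that is independent of $y$ for $y\ge4$. Similarly, $Q-1$ is $r^{-3}\sigma(y)$ times a smooth function of $(u,1/r)$.

The function $y=(r\sin\theta/L)^2$ has bounded Cartesian derivatives where $y\le4$. So do the forms $r\,d\theta$ and $r\sin\theta\,d\varphi$ where $y\ge1$. This proves (9). Moreover $q\to h$, so the flux is uniform at infinity and $I=\Omega h$ is the outgoing condition. Part (a) follows.

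**Range of the power.** For any regular split monopole with uniform flux at infinity, equation (4) reads

$$p=6\int_0^1\Big(\frac{\Omega}{\Omega_{\rm H}}\Big)^2(1-u^2)\,du,\tag{B4}$$

and (5) gives $0<p<4$. Conversely, apply (a) to $\Omega=\frac12\Omega_{\rm H}[1+\tau\rho(u)]$, where $|\tau|<1$ and $0\le\rho\le1$ is smooth, even and zero at $u=\pm1$. As $\tau$ varies, $p$ covers an open interval. Its endpoints tend to 0 and 4 as $\rho$ increases to 1 on $(-1,1)$. This proves (b).

**Slow rotation.** Hold $\chi$, $\sigma$ and the profile $\Omega/\Omega_{\rm H}$ fixed, so that (B4) is independent of $a$. For Kerr data, $J$ and $\Omega_{\rm H}$ are of order $a$, while $4M\kappa\to1$ and $\gamma$ tends smoothly to the round metric. For small $a$ we may take $L=1/\Omega_{\rm H}$.

On $r\ge r_1$ we then have $Q-1=O(a^3)$, and (B3) shows that $V_1/N$ and $\mathcal G/qN$ are uniformly $O(a^2)$. These two ratios are also $O(a^2)$ for $r<r_1$, because $\mathcal G$ is quadratic in the frequencies and vanishes near the horizon. We may therefore set $C=0$. On $r\ge r_1$, both $g$ and Kerr are within $O(a^2)$ of the explicit metric in (9). As $a\to0$, $g$ tends to the same construction with $\omega=0$, $f=f_0$ and $V=N$. This proves (c).

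**Nonuniform flux.** Let $b$ be a smooth, positive, even function of $c=\cos\theta$, equal to 1 near the poles, with $\int_0^1b\,dc=1$. Redefine $u=\int_0^cb\,dc$ and $h=b\sin^2\theta$. Then $du^2/h+h\,d\varphi^2$ is $b$ times the round metric, and nothing changes near the axis. Take $\Omega=\Omega_{\rm H}/2$ and $I=\Omega h$, and define

$$j(u)=\frac{1}{\Omega^2h}\int_1^uh\,\frac{db}{du}\,du .$$

This function is even and vanishes near both poles.

Repeat the construction with $q=Q(h+Nj)$, switching on the term $Nj$ smoothly at radii large enough that $q>0$. At large $r$ and $y\ge4$ we find $\mathcal G=\Omega^2(2hjN+j^2N^2)$. Hence $\partial_uV=N\,db/du+O(r^{-4})$, which gives $V=Nb+O(r^{-4})$. There also

$$\frac{\mathcal G}{qV}=\frac{2\Omega^2j}{b}+O(r^{-2}).$$

If $j\le0$, magnetic dominance holds at large $r$, and a compactly supported $C$ secures it elsewhere. The conformal factor $r^2/b$, adjusted at the horizon as before, then gives (9) with remainder $O(r^{-2})$.

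It remains to reach large powers with $j\le0$. For $c\ge0$, integration by parts gives

$$2\Omega^2hj=(1-c^2)\,b(c)^2-\int_c^12c'\,b(c')^2\,dc' .$$

Dividing by $hb=(1-c^2)b^2$ shows that $2\Omega^2j/b<1$ for every admissible $b$. The bound is uniform because $j=0$ near the poles. Magnetic dominance at large $r$ therefore holds whatever the sign of $j$, and that restriction can be dropped. The power is

$$p=\frac32\int_0^1(1-c^2)\,b^2\,dc .$$

It equals 1 for $b=1$ and grows continuously without bound as $b$ is concentrated toward the equator. Together with (b), this proves (d). ∎

## Appendix C. Nearly spherical black holes

For the metric (11), equation (3) is

$$\mathcal L=\left[\frac{Ne^{\nu}}{s}-s\,e^{-\nu}(\Omega-\omega)^2\right]\left[\frac{e^{\mu-\lambda}}{N}\psi_x^2+e^{\lambda-\mu}\psi_\theta^2\right]-\frac{e^{\lambda+\mu-\nu}}{s}I^2 .$$

Write $\psi=1-c+\delta\psi$, where $\delta\psi=O(\varepsilon^2)$ is bounded, regular at the horizon, and zero on the axis and equator. By (4), $\Omega=\Omega_{\rm H}/2$ and $I=\Omega\,\psi(2-\psi)$, up to relative corrections $O(\varepsilon^2)$. To the required order $II'/s=\partial_\theta(\Omega^2s^2)$, and the stream equation becomes

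$$\frac{\partial_x^2\delta\psi}{s}+N\,\partial_\theta\Big(\frac{\partial_\theta\delta\psi}{s}\Big)+N\,\partial_\theta S=0 .$$

Multiply by $s^2c$ and integrate over $0\le\theta\le\pi/2$, using $\partial_\theta(s^2c)=2sP_2$. The moment $m(x)=\int_0^1c\,\delta\psi\,dc$ satisfies

$$m''-6Nm=2N\int_0^1S\,P_2\,dc .\tag{C1}$$

We solve this with a Green's function, as Blandford & Znajek (1977) did for Kerr. The decaying homogeneous solution obeys $(UU')'=U'^2+6NU^2>0$, and $UU'\to0$ at infinity. Thus $UU'<0$ everywhere, and our normalization gives $U>0$ and $\int6NU\,dx=1$.

Multiply (C1) by $U$ and integrate over $x$. The boundary term $Um'-mU'$ vanishes at infinity. At the horizon it tends to $m_{\rm H}$, because $m'=O(N)$ there. Hence

$$m_{\rm H}=-\frac13\left\langle\int_0^1S\,P_2\,dc\right\rangle.\tag{C2}$$

The power (4) can be written identically as

$$p=\frac32\int_0^1h_{\rm H}\left[1-\Big(\frac{h_{\rm H}-h_\infty}{h_{\rm H}+h_\infty}\Big)^2\right]d\psi .$$

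The squared term is $O(\varepsilon^4)$, so corrections to the far-zone field are not needed. With $h_{\rm H}=e^{-\mu}s\,\psi_\theta$, one integration by parts gives

$$p=1-\frac32\int_0^1\mu_{\rm H}s^2\,dc-6m_{\rm H}+o(\varepsilon^2).$$

Inserting (C2) yields (13).

## Appendix D. Johannsen and tidally distorted metrics

The inverse Johannsen metric is conformal to

$$\frac{-(\partial_t+w\,\partial_\varphi)^2+\partial_x^2}{N}+\frac{(\partial_\varphi+as^2\partial_t)^2}{s^2}+\partial_\theta^2,\qquad dx=\frac{(r^2+a^2)A_1}{\Delta}\,dr,$$

with $w$ and $N$ as in (14). Comparing with (11) through second order in $a$, we obtain

$$\omega=w-aN,\qquad\lambda=\mu=s^2\big(\tfrac12a^2N-aw\big),\qquad\nu=-a\,\omega s^2 .$$

Thus $\mu_{\rm H}=-a\Omega_{\rm H}s^2$ and $S=s^2(w-aN)(\Omega_{\rm H}-w)/N$. Equation (14) follows from $\int_0^1s^4dc=8/15$ and $\int_0^1s^2P_2\,dc=-2/15$. At this order the averaging measure may be evaluated at $a=0$.

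Now use units $2M=1$ and let $z=1/r$. For $\alpha_{13}=0$ we have $N=z^2(1-z)$ and $N\,dx=-dz$. The equation for $U$ becomes $\partial_z(N\partial_zU)=6U$, with $N\partial_zU\to1$ at $z=1$. Substitution verifies the solution

$$U=\sum_{i\ge2}\frac{(i-1)\,z^i}{(i+2)(i+3)},\qquad\langle z^n\rangle=\sum_{i\ge2}\frac{6(i-1)}{(i+2)(i+3)(i+n+1)} .$$

Partial fractions give

$$\langle z^{-2}\rangle=\tfrac32,\quad\langle z\rangle=\tfrac{61}2-3\pi^2,\quad\langle z^2\rangle=4\pi^2-\tfrac{116}3,\quad\langle z^3\rangle=\tfrac34,\quad\langle z^4\rangle=\tfrac7{10},\quad\langle z^5\rangle=\tfrac{79}{120}.$$

For the $\alpha_{22}$ models, $w=az^2(1+\beta z^2)$ and $\Omega_{\rm H}=a(1+\beta)$ at leading order. The quantity averaged in (14) is then

$$a^2\left[(z+z^2)+\beta(z+2z^2+2z^3+z^4)+\beta^2(z^2+z^3+z^4+z^5)\right],$$

and the moments above give (15).

For the $\alpha_{13}$ models, put $\xi=\alpha_{13}/8$. The averaged quantity is

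$$a\Omega_{\rm H}\;\frac{z+\xi z^3}{1+\xi z^3}\;(1+z-\xi z^2).$$

For $-1/4\le\xi\le3/4$ and $0\le z\le1$, the fraction lies in $[0,1]$ and the last factor in $(0,9/4]$. The measure now depends on $\xi$, but it remains a probability measure. The average therefore lies between $0$ and $9a\Omega_{\rm H}/4$, which gives the bounds stated in Section 3.

Finally, a tidally perturbed Schwarzschild BH in Regge-Wheeler gauge has (e.g., Taylor & Poisson 2008)

$$ds^2=-f_0(1+r^2f_0\mathcal EP_2)\,dt^2+\frac{1-r^2f_0\mathcal EP_2}{f_0}\,dr^2+r^2\big[1-(r^2-2M^2)\mathcal EP_2\big](d\theta^2+s^2d\varphi^2).$$

Here $\mu=0$ and $S=(r^2-2M^2)\mathcal EP_2$. Since $\langle r^2\rangle=6M^2$ and $\int_0^1P_2^2\,dc=1/5$, equation (13) gives $\delta p=8\mathcal EM^2/5$. This form of the metric fails for $r\gtrsim D$, where the quadrupole of $S$ is $O(\mathcal ED^2)$. That region has measure $O(M^3/D^3)$, which accounts for the error term in (16).
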